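\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\V}{\mathscr V}
\newcommand{\tV}{\widetilde{\mathscr V}}
\newcommand{\OO}{\mathcal O}
\newcommand{\z}{\mathfrak z}
\newcommand{\dd}{\mathfrak d}
\newcommand{\p}{\partial}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

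\title[Enveloping algebras of $N$-point Virasoro algebras]
{Enveloping algebras of $N$-point Virasoro and Krichever--Novikov
algebras and their homomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all homomorphisms between the enveloping algebras of
$n$-point Virasoro algebras, and more generally of Krichever--Novikov
algebras of any genus with at least two punctures. Apart from the
augmentation, each is induced by an \'etale map of curves. For every
smooth affine curve other than the line, the enveloping algebra has the
same automorphism group as the curve. If the curve is not $\C^*$ either,
every endomorphism other than the augmentation is an automorphism. We
also determine the homomorphisms of the corresponding Poisson algebras,
and the isomorphisms between central quotients of the enveloping
algebras of $n$-point Virasoro algebras.
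\end{abstract}

\maketitle

\section{Introduction}

Algebras and varieties are complex unless another base is named, and
homomorphisms of associative algebras are unital. A \emph{curve} is a
smooth irreducible affine curve $X$. Its \emph{punctures} are the points
of $\bar X\setminus X$, where $\bar X$ is the smooth completion.

The Witt algebra consists of the vector fields on $\C^*$. An arbitrary
curve $X$ gives in the same way the Krichever--Novikov algebra
$\V_X=\Der\OO(X)$ \cite{KN,Sch}, whose universal central extension we
denote by $\tV_X$. For $X=\C\setminus\{a_1,\dots,a_n\}$, $n\geq1$, these
are the algebra $\V_a$ and the $(n+1)$-point Virasoro algebra $\tV_a$ of
Cox, Guo, Lu and Zhao \cite{CGLZ}. Those authors proved that every
isomorphism $\V_a\to\V_{a'}$ comes from a fractional linear
transformation. They deduced that for $n\geq2$ the group $\Aut\V_a$ is
cyclic, dihedral, $A_4$, $S_4$ or $A_5$. For general curves, Lie
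isomorphisms are geometric by the work of Grabowski \cite{Gr} and
Siebert \cite{Si}. The strongest result of this kind known to us is due
to Buzaglo and Ingalls \cite{BI}: every nonzero endomorphism of $\V_X$
comes from an \'etale self-map of $X$, and so is an automorphism unless
$X\cong\C^*$.

In this paper we show that the same rigidity holds for the enveloping
algebras, where a vector field could a priori be sent to an element of
any degree. An \'etale morphism $\pi:Y\to X$, not necessarily finite,
pulls back vector fields. We write $\pi^*$ for the induced maps of Lie
algebras, of their universal central extensions, and of enveloping
algebras. A homomorphism out of an enveloping algebra is \emph{trivial}
if it kills the Lie algebra. Our main result, Theorem~\ref{main}, is the
following.

\emph{Let $X\not\cong\A^1$, and let $\phi$ be a nontrivial algebra
homomorphism $U(\V_X)\to U(\V_Y)$ or $U(\tV_X)\to U(\tV_Y)$. Then
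$\phi=\pi^*$ for a unique \'etale morphism $\pi:Y\to X$, provided that
one of the following holds:
\begin{enumerate}
\item[(i)] $X$ has at least two punctures;
\item[(ii)] $Y$ has one puncture and positive genus;
\item[(iii)] $\phi$ is surjective.
\end{enumerate}}

Condition (i) covers all the algebras of \cite{CGLZ}, with an arbitrary
target $Y$. Together the conditions cover all isomorphisms and all
endomorphisms, for every curve other than $\A^1$. For $\A^1$ the
conclusion is false. The proof uses no grading and no semisimple or
nilpotent elements, since these are not available on a general curve.

The sections proceed as follows. Section~2 collects identities in
$\tV_X$. In Section~3 we study homomorphisms from $\V_X$ to a ring of
differential operators. We recover the functions on a symmetric power of
$X$ inside the quotient division ring, and use the Jacobian of $\bar X$
to find a direction in which all the symbols are at most linear. In
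Section~4 we let $\V_Y$ act on $Y^k$ for large $k$. This settles the
centerless case under (i), and the Poisson analogue for all
$X\not\cong\A^1$ and all $Y$. Section~5 deduces (ii) and (iii) from the
Poisson theorem by reduction modulo $p$. In Section~6 we restore the
center and describe automorphisms and endomorphisms. There we also
determine all isomorphisms between central quotients of the algebras
$U(\tV_a)$, give examples, and list the cases left open.

Several ideas come from earlier work. The operators \eqref{cluster} with
$q=2$ are adapted from Feigin, Kanel-Belov and Khoroshkin
\cite[Proposition 4.4]{FKK}. Petukhov \cite{Pe} used them to study
ideals in the enveloping algebra of the Witt algebra, and for that
algebra Lemmas \ref{growth} and \ref{support} are close to his results
and to those of Pham and Tan \cite{PT}. The idea of detecting the center
by an identity which the cocycle violates appears in \cite{PT}.
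Recovering an action of functions from one of vector fields is in the
spirit of Billig and Futorny \cite{BF}, and formula \eqref{local} is a
version of the local functions of Petukhov and Sierra \cite{PS}. The
method of Section~5 is that of Tsuchimoto \cite{Ts} and of Belov-Kanel
and Kontsevich \cite{BK}. For finite-dimensional Lie algebras see
\cite{KR,Ti}.

\section{Properties of $\V_X$}

In this section and the next we write $\V=\V_X$ and $\tV=\tV_X$. Let
$\z=\z_X=\Omega^1(X)/d\OO(X)$, a finite-dimensional space. Choose a
regular projective connection $\mathsf R$ on $X$, with $\mathsf R=0$ in
the standard coordinate if $X\subset\C$. The formula
\begin{equation}\label{cocycle}
\gamma(f\p_z,g\p_z)=\Bigl[\bigl(\tfrac12(f'''g-fg''')
 -\mathsf R\,(f'g-fg')\bigr)dz\Bigr]
\end{equation}
defines a $\z$-valued $2$-cocycle \cite{Sch}. The resulting extension
$\V\oplus\z$ is perfect by Lemma~\ref{ident} below. The kernel of the
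universal central extension has dimension $\dim\z$ by Skryabin
\cite{Sk}. We may therefore take $\tV=\V\oplus\z$.

We regard $\V^{\otimes r}$ as an invertible module over $\OO(X^r)$, and
let $\V$ act diagonally on both. Let $\OO_r=\OO(X^r)^{S_r}$ be the
coordinate ring of the symmetric power $X^{(r)}$. For $t\in\OO(X)$ put
$t_i=t(x_i)$. Define
\[
\ad_s:\V^{\otimes s}\to\End(\tV),\qquad
\xi_1\otimes\dots\otimes\xi_s\mapsto\ad\xi_1\cdots\ad\xi_s .
\]

\begin{lemma}\label{ident}
Let $t\in\OO(X)$ be nonconstant, $0\neq\p\in\V$, $g=\p(t)$ and
$h\in\OO(X^2)$.
\begin{enumerate}
\item[(a)] $\ad_s$ kills the tensors which vanish to order $s+3$ along
$x_1=\dots=x_s$.
\item[(b)] $\ad_2\bigl(h(t_1-t_2)^2\p\otimes\p\bigr)$ acts on $\V$ as
multiplication by $-4g^2h(x,x)$.
\item[(c)] $\ad_2\bigl(h(t_1-t_2)^4\p\otimes\p\bigr)$ sends $\eta\in\V$
to $24\,[g^2h(x,x)\eta(t)\,dt]\in\z$.
\item[(d)] Every nonzero $\OO(X^r)$-submodule of
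$\Omega^1(X)^{\otimes r}$ maps onto $\z^{\otimes r}$.
\item[(e)] Multiplication on $\V$ by any element of $\OO(X)$ has the
form $\sum_i\ad\xi_i\ad\eta_i$. The Lie algebras $\V$ and $\tV$ are
perfect and finitely generated.
\end{enumerate}
\end{lemma}

\begin{proof}
The $s-1$ inner brackets involve $s-1$ derivatives, and the outer one at
most three. This gives (a).

For (b) and (c) we compute on the open set where $t$ is a coordinate.
Only the terms with the largest number of derivatives on $\xi_1,\xi_2$
contribute. In $[\xi_1,[\xi_2,\eta]]$ they are
$(\xi_1'\xi_2'-\xi_1\xi_2'')\eta$, which gives $-4\eta$ on
$(t_1-t_2)^2$. In $\gamma(\xi_1,[\xi_2,\eta])$ they are
$\frac12(\xi_1\xi_2''''-\xi_1'''\xi_2')\eta$, which gives $24\eta$ on
$(t_1-t_2)^4$.

For (d), let $\ell$ be a linear form on $\z^{\otimes r}$. The functions
$f$ with $\ell([f\,\Omega^1(X)^{\otimes r}])=0$ form an ideal. Lie
derivatives of $1$-forms on $X$ are exact, so this ideal is stable under
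vector fields acting in any one variable. If it is nonzero, it is
therefore the unit ideal, and $\ell=0$.

As $t$ and $\p$ vary, the functions $g^2$ generate the unit ideal. So
(b) gives the first assertion of (e). Applied to $1$, it shows that $\V$
is perfect. Applied to algebra generators of $\OO(X)$, it shows that
$\V$ is finitely generated. By (c) and (d) we have $\z\subset[\tV,\tV]$,
and the assertions about $\tV$ follow.
\end{proof}

\begin{lemma}\label{growth}
Let $A$ be a finitely generated domain of finite Gelfand--Kirillov
dimension, with either the commutator or, if $A$ is commutative, a
Poisson bracket. Let $\psi:\tV\to A$ be a Lie homomorphism. Then
$\psi(\z)=0$. Moreover, for all large $r$ the map
\[
\psi_r:\V^{\otimes r}\to A,\qquad
\xi_1\otimes\dots\otimes\xi_r\mapsto\psi(\xi_1)\cdots\psi(\xi_r)
\]
kills $f\V^{\otimes r}$ for some nonzero $f\in\OO(X^r)$.
\end{lemma}

\begin{proof}
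Let $r>\operatorname{GKdim}A$. The kernel $M$ of the product map
$\tV^{\otimes r}\to A$ is a $\V$-submodule. Let $\bar M$ be its image in
$\V^{\otimes r}$. Fix $t,\p,g$ as above, and let $A_n$ be the filtration
of $A$ by degree in a finite set of generators.

Choose $T\in U(\V)$ acting on $\V$ as $t$. For a pure tensor
$G=\bigotimes\eta_i$, the tensor $t_1^{j_1}\cdots t_r^{j_r}G$ has the
lift $\bigotimes T^{j_i}\eta_i$ to $\tV^{\otimes r}$. If all
$j_i\leq n$, the image of this lift lies in $A_{Cn}$, with $C$
independent of $n\geq1$. The symmetric polynomials of degree at most $n$
in each $t_i$ form a space of dimension $\binom{n+r}{r}$, which exceeds
$\dim A_{Cn}$ for large $n$. Hence $fG\in\bar M$ for some nonzero
$f\in\OO_r$. Since $\V^{\otimes r}$ is a finite $\OO_r$-module, we get
\begin{equation}\label{fullrank}
f_0\V^{\otimes r}\subset\OO_r\bar M\qquad\text{for some }0\neq f_0\in\OO_r.
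\end{equation}

Name the variables of $X^{2r}$ as $x_1,x_1',\dots,x_r,x_r'$, and put
$N=2r+3$. For $h\in\OO_r$ and $q\in\{2,4\}$ consider the image in
$U(\V)$ of
\begin{equation}\label{cluster}
h(x_1,\dots,x_r)\prod_i(t_i-t_i')^q
\prod_{i<j}\bigl((t_i-t_j)(t_i-t_j')(t_i'-t_j)(t_i'-t_j')\bigr)^N
\,\p^{\otimes2r}.
\end{equation}
Its action on $\tV^{\otimes r}$ is a sum over all ways of distributing
the $2r$ variables among the $r$ tensor factors. By
Lemma~\ref{ident}(a), a term vanishes if some factor receives variables
from two different pairs $\{x_i,x_i'\}$. In the remaining $r!$ terms
each factor receives exactly one pair. Put
\[
f_1=r!\prod_ig(x_i)^2\prod_{i<j}(t_i-t_j)^{4N}.
\]

For $q=2$ the operator acts on $\V^{\otimes r}$ as multiplication by
$(-4)^rhf_1$. So $f_0f_1\V^{\otimes r}\subset\bar M$ by
\eqref{fullrank}. For $q=4$ it sends an element of $\tV^{\otimes r}$
with image $G\in\V^{\otimes r}$ to
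$24^r[hf_1\iota^{\otimes r}G]\in\z^{\otimes r}$, where
$\iota(\eta)=\eta(t)dt$. So $\z^{\otimes r}\subset M$ by
\eqref{fullrank} and Lemma~\ref{ident}(d). As $A$ is a domain,
$\psi(\z)=0$. Then $\psi_r$ is defined and kills $\bar M$.
\end{proof}

\section{Realizations of $\V_X$ by differential operators}

Let $Z$ be a smooth irreducible affine variety. In this section $A$ is
either the ring $D(Z)$ of differential operators or the Poisson algebra
$P(Z)=\OO(T^*Z)$, and $E$ is its quotient division ring. A nonzero
$x\in E$ has an order, and a symbol $\sigma(x)$ which is a homogeneous
rational function on $T^*Z$. For $P(Z)$ these are the degree along the
fibres and the leading part. Symbols are multiplicative. The bracket of
$x$ and $y$ has order at most $\ord x+\ord y-1$, and its component of
that order is $\{\sigma(x),\sigma(y)\}$.

Fix a nonzero Lie homomorphism $\psi:\V\to A$. Put
\[
I_r=\{f\in\OO(X^r)\mid\psi_r(f\V^{\otimes r})=0\},
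\]
and let $\Sigma_r\subset X^r$ be the zero set of this $\V$-stable ideal.
At a point with distinct coordinates, $\V$ spans the tangent space of
$X^r$. So $\Sigma_r$ contains no such point if $I_r\neq0$. In particular
$I_1=0$. By Lemma~\ref{growth} there is a largest $m\geq1$ with $I_m=0$.

\begin{lemma}\label{support}
Every point of $\Sigma_r$ has at most $m$ distinct coordinates.
\end{lemma}

\begin{proof}
We use induction on $r$, the case $r\leq m+1$ being clear. Let
$x\in X^r$ have more than $m$ distinct coordinates. If the first $m+1$
are distinct, then $x\notin\Sigma_r$, because
$I_{m+1}\otimes1\subset I_r$. It remains to show that
$s_ix\notin\Sigma_r$ implies $x\notin\Sigma_r$, where $s_i=(i,i+1)$.
This is clear for $P(Z)$.

For $D(Z)$ we have $\psi_r(G)=\psi_r(s_iG)+\psi_{r-1}(\beta_iG)$, where
$\beta_i$ brackets the factors $i$ and $i+1$. Choose $f\in I_r$ with
$f(s_ix)\neq0$. By induction there is $h\in\OO(X^r)$ with $h(x)\neq0$
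whose restriction to $\{x_i=x_{i+1}\}\cong X^{r-1}$ lies in $I_{r-1}$.
Since $\beta_i$ has order one,
$\beta_i(h^2\V^{\otimes r})\subset I_{r-1}\V^{\otimes(r-1)}$. Hence
$(s_if)h^2\in I_r$, and this function does not vanish at $x$.
\end{proof}

\begin{theorem}\label{points}
There are a nonzero $v\in A$ and an embedding $\tau$ of the field
$\C(X^{(m)})$ in the division subalgebra of $E$ generated by $\psi(\V)$,
with the following properties.
\begin{enumerate}
\item[(a)] $\tau(\OO_m)v\subset A$.
\item[(b)] If $A=D(Z)$, there is $N$ such that for all $j\geq0$,
$\xi\in\V$ and $f_i\in\C(X^{(m)})$,
\[
\ad\tau(f_1)\cdots\ad\tau(f_{N+j})\bigl(v\,\psi(\xi)^j\bigr)=0 .
\]
\item[(c)] If $A=P(Z)$, then $\tau(\OO_m)\subset A$,
$\{\psi(\xi),\tau(f)\}=\tau(\xi f)$ and $\{\tau(f),\tau(f')\}=0$ for all
$\xi,f,f'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $J\subset\OO(X^m)$ be the ideal of the union of the diagonals, which
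is the unit ideal if $m=1$. Let $\dd\subset\OO_m\otimes\OO_m$ be the
ideal generated by the elements $\delta f=f\otimes1-1\otimes f$. Let
$\mathfrak a\subset\OO(X)\otimes\OO_m$ be generated by the functions
$\prod_{i=1}^m(a(x_0)-a(x_i))$, $a\in\OO(X)$. By Lemma~\ref{support},
$\dd(J\otimes J)$ vanishes on $\Sigma_{2m}$ and
$\mathfrak a(1\otimes J)$ vanishes on $\Sigma_{m+1}$. Choose $N$ such
that their $N$-th powers lie in $I_{2m}$ and $I_{m+1}$.

Put $\mathcal G=J^N\V^{\otimes m}$, which is stable under $\V$ and
$\OO_m$. Let $u=\psi_m|_{\mathcal G}$ and $B(G\otimes G')=u(G)u(G')$.
Then
\begin{equation}\label{diag}
B\bigl(\dd^N(\mathcal G\otimes\mathcal G)\bigr)=0,\qquad
u(f\mathcal G)\neq0\quad\text{for }0\neq f\in\OO_m,
\end{equation}
the second statement because $I_m=0$.

\step{Step 1.} Construction of $\tau$.

Let $e\geq0$ be maximal with
$B(\dd^e(\mathcal G\otimes\mathcal G))\neq0$. By polarization, $\dd^e$
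is generated by the powers $(\delta s)^e$. So we can choose $s\in\OO_m$
and $G_0,G_0'\in\mathcal G$ such that the form
\[
b(G,G')=\tfrac1{e!}B\bigl((\delta s)^e\,G\otimes G'\bigr)
\]
has $v:=b(G_0,G_0')\neq0$. The maximality of $e$ gives
$b(fG,G')=b(G,fG')$ for $f\in\OO_m$.

Let $z$ be a central variable. The series
\[
Q(G,G')=u\bigl(\exp(zs)G\bigr)\,u\bigl(\exp(-zs)G'\bigr)
\]
is a polynomial of degree at most $e$, and its coefficient of $z^e$ is
$b(G,G')$. Its product form shows that
\[
Q(G,G')=Q(G,G_0')\,Q(G_0,G_0')^{-1}Q(G_0,G')
\]
in $E((z))$. This is an identity in the quotient division ring of
$E[z]$, so it also holds in $E((z^{-1}))$. Comparing coefficients of
$z^e$ there, we obtain
\[
b(G,G')=b(G,G_0')\,v^{-1}\,b(G_0,G').
\]
Taking $G=fG_0$ and $G'=f'G_0'$, we see that
\begin{equation}\label{tau}
\tau(f)=b(fG_0,G_0')\,v^{-1}
\end{equation}
is an algebra homomorphism $\OO_m\to E$. It satisfies (a).

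Expanding $(\delta s)^e$ gives $a_i,a_i'\in A$ and
$H_i,H_i'\in\mathcal G$, independent of $f$, such that
\begin{equation}\label{twosides}
\tau(f)v=\sum_iu(fH_i)\,a_i=\sum_ia_i'\,u(fH_i').
\end{equation}
Consequently, for $c_l\in E$ and $f_l\in\OO_m$,
\begin{equation}\label{transfer}
\sum_lc_l\,u(f_lG)=0\ \text{ for all }G\in\mathcal G
\quad\Longrightarrow\quad\sum_lc_l\,\tau(f_l)=0.
\end{equation}
By \eqref{diag} we have $\sum_l(-1)^l\binom Nl u(f^{N-l}G')u(f^lG)=0$.
If $\tau(f)=0$, then \eqref{transfer} gives $u(f^NG')=0$ for all $G'$,
so $f=0$. Thus $\tau$ is injective and extends to $\C(X^{(m)})$.

\step{Step 2.} Proof of (b).

Put $y=\psi(\xi)$. We have $u(G)y=yu(G)-u(\xi G)$, and $\xi\otimes1$
maps $\dd^{l+1}(\mathcal G\otimes\mathcal G)$ into
$\dd^l(\mathcal G\otimes\mathcal G)$. By induction on $j$, the map
$G\otimes G'\mapsto u(G)y^ju(G')$ kills
$\dd^{N+j}(\mathcal G\otimes\mathcal G)$. By \eqref{twosides}, the map
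\[
f\otimes f'\mapsto\tau(f)\,vy^j\,\tau(f')\,v
\]
therefore kills $\dd^{N+j}$. Now cancel the last factor $v$. Since $\dd$
generates the diagonal ideal of $\C(X^{(m)})\otimes\C(X^{(m)})$, we get
(b).

\step{Step 3.} Proof of (c).

The inclusion follows from (a), as $P(Z)$ is a normal noetherian domain.
Extend the Poisson bracket to an algebraic closure $\bar E$ of $E$, and
extend $\tau$ to an embedding $\C(X^m)\to\bar E$. This gives distinct
generic points $x_1,\dots,x_m\in X(\bar E)$.

Apply \eqref{transfer} to the inclusion
$\mathfrak a^N(1\otimes J^N)\subset I_{m+1}$. It shows that the
$\bar E$-linear extension of $\psi$ kills
$\prod_i(a-a(x_i))^N(\bar E\otimes\V)$ for every $a\in\OO(X)$. So this
linear form is supported at $x_1,\dots,x_m$. Each $x_i$ lies in the
support, for otherwise $\psi_m$ would kill $J^l\V^{\otimes m}$ for large
$l$. Thus, for a nonconstant $t\in\OO(X)$,
\begin{equation}\label{local}
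\psi(f\p_t)=\sum_{i=1}^m\sum_{l=0}^{n_i}c_{il}f^{(l)}(x_i),\qquad
c_{il}\in\bar E,\quad c_{in_i}\neq0 .
\end{equation}

The forms $f\p_t\mapsto f^{(l)}(x_i)$ on $\V$ are linearly independent
over $\bar E$. If a derivation $\mathsf D$ of $\bar E$ is applied to
\eqref{local}, the coefficient of $f^{(n_i+1)}(x_i)$ in the result is
$c_{in_i}\mathsf D(t(x_i))$. Take $\mathsf D=\{\psi(h\p_t),\cdot\}$ and
compare with $\psi((hf'-h'f)\p_t)$. This gives
$\{\psi(h\p_t),t(x_i)\}=h(x_i)$. Next take
$\mathsf D=\{\cdot,t(x_j)\}$. The result is then $f(x_j)$, so
$\{t(x_i),t(x_j)\}=0$. Since $\C(X^m)$ is algebraic over
$\C(t_1,\dots,t_m)$, (c) follows.
\end{proof}

For a rational $1$-form $\theta$ on $Z$, let $\p_\theta$ denote
differentiation along the fibres of $T^*Z$ in the direction $\theta$. We
shall use standard facts about Jacobians \cite{Mi}. We also use
Rosenlicht's lemma \cite{Ro}: a unit on a product of irreducible
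varieties is a product of units on the factors.

\begin{theorem}\label{direction}
Let $Z=Y^k$ for a curve $Y$, and let $\psi(\V)$ consist of
$S_k$-invariants. Suppose that $X$ has at least two punctures, or that
$A=P(Z)$ and $X$ has positive genus. Then there is a nonzero rational
$1$-form $\vartheta$ on $Y$ such that
$\theta=\sum_i\mathrm{pr}_i^*\vartheta$ satisfies
\[
\p_\theta^2\,\sigma(\psi(\xi))=0\qquad\text{whenever }\psi(\xi)\neq0 .
\]
\end{theorem}

\begin{proof}
Let $\mathcal F$ be the set of functions in $\C(Z)$ which are symbols of
elements $\tau(f)$. It suffices to find $\vartheta\neq0$ such that
$\theta$ lies in the $\C(Z)$-span of $d\mathcal F$. Indeed, the Poisson
bracket with $g\in\C(Z)$ is $\pm\p_{dg}$, which is $\C(Z)$-linear. Put
$w=\sigma(\psi(\xi))$. For $P(Z)$, Theorem~\ref{points}(c) then gives
$\p_\theta^2w=0$. For $D(Z)$, Theorem~\ref{points}(b) gives
$\p_\theta^{N+j}(\sigma(v)w^j)=0$. So the degree $d$ of $w$ in the
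direction $\theta$ satisfies $jd<N+j$ for all $j$, whence $d\leq1$.

Let $\Jac$ be the Jacobian of $\bar X$, a point in genus zero, and let
$\alpha:\bar X^{(m)}\to\Jac$ be an Abel--Jacobi map. The functions $f$
with $\ord\tau(f)\leq0$ form a valuation ring $\mathcal R$ of
$\C(X^{(m)})$. Taking symbols embeds its residue field in $\C(T^*Z)$. By
properness, $\alpha$ defines an $\mathcal R$-point of $\Jac$. Its
reduction is an $S_k$-invariant rational map
$\bar\alpha:T^*Z\dashrightarrow\Jac$.

A rational map to an abelian variety is constant on affine spaces, and
on a product it is a sum of maps from the factors. Hence
\[
\bar\alpha=c+\sum_i\beta(y_i)
\]
for some $c\in\Jac$ and $\beta:Y\to\Jac$. If $g$ is regular at the
generic point of the image of $\bar\alpha$, then
$\bar\alpha^*g\in\mathcal F\cup\{0\}$.

\step{Case 1.} $\beta$ is not constant.

Choose an invariant $1$-form $\omega$ on $\Jac$ with
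$\vartheta=\beta^*\omega\neq0$. Locally $\omega=\sum g\,dg'$, so
$\theta=\bar\alpha^*\omega$ lies in the span of $d\mathcal F$.

This case always occurs if $A=P(Z)$ and $X$ has positive genus. For then
$\tau$ defines a dominant morphism $T^*Z\to X^{(m)}$. Its composite with
$\alpha$ is nonconstant and factors through $Z$, so it equals its own
reduction $\bar\alpha$.

\step{Case 2.} $\bar\alpha$ is a constant $c$, and $X$ has punctures
$x\neq x'$.

Now $\alpha^*:\OO_{\Jac,c}\to\mathcal R$ is a local homomorphism. Let
$\Theta_x\subset\bar X^{(m)}$ be the prime divisor of the tuples
containing $x$, and choose $c'\in\alpha(\Theta_x)$. By the autoduality
of $\Jac$, there are a divisor $D$ on $\Jac$, algebraically equivalent
to zero, and a function $F\in\C(X^{(m)})$ with
\[
\dv F=\alpha^*D-\Theta_x+\Theta_{x'} .
\]
Let $H$ be an effective very ample divisor on $\Jac$. We may choose $D$
and $H$ with supports avoiding $c$ and $c'$.

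For $n\in\Z$ the divisor $H+nD$ is linearly equivalent to a translate of
$H$, so it has no base points. Choose $h_n\in\C(\Jac)$, a unit at $c$
and at $c'$, with $\dv h_n+H+nD\geq0$. Put
\[
f_n=F^n\alpha^*h_n .
\]
Then $f_n$ has order exactly $-n$ along $\Theta_x$, so the $f_n$ are
linearly independent. Also $\dv f_n\geq-\alpha^*H$ on $X^{(m)}$, so the
$f_n$ have a common denominator in $\OO_m$. By Theorem~\ref{points}(a)
there is a nonzero $v'\in A$ with
\begin{equation}\label{denominator}
\tau(f_n)v'\in A\qquad\text{for all }n\in\Z .
\end{equation}

The symbol of $\tau(\alpha^*h_n)$ is the nonzero constant $h_n(c)$.
Hence $\sigma(\tau F)^n\sigma(v')\in P(Z)$ for all $n\in\Z$. By
normality $\sigma(\tau F)$ is a unit of $P(Z)$, that is, a unit on $Z$.
Being symmetric, it equals $\kappa\prod_ib(y_i)$ with $\kappa\in\C^*$
and $b\in\OO(Y)^*$. If $b$ is not constant, take $\vartheta=db/b$.

It remains to exclude the possibility that $\sigma(\tau F)$ is a
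constant $\kappa$. In that event the homomorphism
$\OO_{\Jac,c}[T^{\pm1}]\to E$ given by $\tau\alpha^*$ and
$T\mapsto\tau(F)$ sends the maximal ideal $\mathfrak m$ of $(c,\kappa)$
to elements of negative order. Each $\mathfrak m^l$ has finite
codimension, so it contains a nontrivial linear combination of the
$T^nh_n$. Thus the span of the $\tau(f_n)$ contains nonzero elements of
arbitrarily negative order. This contradicts \eqref{denominator},
because nonzero elements of $A$ have nonnegative order.
\end{proof}

\begin{remark}
For $k=1$ the theorem says that, if $X$ has at least two punctures,
every Lie homomorphism $\V_X\to D(Y)$ takes values in operators of order
at most one. The actions on the modules of densities of \cite{CGLZ} are
of this kind. Compare \cite{PM}, where realizations of the Witt algebra
are classified under the assumption that the degree operator has order
one.
\end{remark}

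\section{Homomorphisms into $S(\V_Y)$ and $U(\V_Y)$}

The diagonal action of $\V_Y$ on $Y^k$ gives homomorphisms
$U(\V_Y)\to D(Y^k)$ and $S(\V_Y)\to P(Y^k)$, the second one Poisson. We
denote both by $\rho_k$.

\begin{lemma}\label{dense}
Let $W\subset\V_Y$ be a nonzero finite-dimensional subspace,
$0\neq w\in S^d(W)$ and $k\geq\dim W$. Let $\vartheta$ be a nonzero
rational $1$-form on $Y$, and $\theta=\sum_i\mathrm{pr}_i^*\vartheta$.
Then $\p_\theta^d\rho_k(w)\neq0$. In particular $\rho_k(w)\neq0$.
\end{lemma}

\begin{proof}
Define $\nu:Y\dashrightarrow W^*$ by
$\nu(y)(\zeta)=\vartheta(\zeta)(y)$. Then
\[
\p_\theta^d\rho_k(w)=d!\,w\bigl(\nu(y_1)+\dots+\nu(y_k)\bigr).
\]
Let $\nu(y_0)+L$ be the affine span of the image of $\nu$. The
derivatives of $\nu$ span $L$, and $k\geq\dim L$. So the sums above are
dense in $k\nu(y_0)+L$. The image of $\nu$ spans $W^*$ linearly. Hence
$k\nu(y_0)+L$ is either $W^*$ or a hyperplane not containing $0$. A
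nonzero homogeneous polynomial vanishes identically on neither.
\end{proof}

For endomorphisms and $l=0$, the next lemma is contained in \cite{BI}.

\begin{lemma}\label{linear}
If $X\not\cong\A^1$, every nonzero Lie homomorphism
$\psi:\V_X\to\OO(\A^l)\otimes\V_Y$ equals $1\otimes\pi^*$ for a unique
\'etale morphism $\pi:Y\to X$.
\end{lemma}

\begin{proof}
Put $Z=Y\times\A^l$, and regard the $\psi(\xi)$ as homogeneous elements
of degree one in $P(Z)$. By \eqref{tau}, each $\tau(f)$ is homogeneous
of degree zero. So Theorem~\ref{points}(c) gives a dominant morphism
$\pi:Z\to X^{(m)}$ whose differential carries $\psi(\xi)$ to $\xi$.

The fields $\psi(\xi)$ span at most a line at each point, while $\V_X$
spans the tangent space of $X^{(m)}$ at a general point. Hence $m=1$.
Every morphism $\A^1\to X$ is constant, so $\pi$ factors through $Y$.
Its differential is surjective everywhere, so $\pi$ is \'etale and
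$\psi=1\otimes\pi^*$. It is unique because
$\psi(f\xi)=(f\circ\pi)\psi(\xi)$.
\end{proof}

\begin{theorem}\label{centerless}
Let $X\not\cong\A^1$, and let $Y$ be any curve.
\begin{enumerate}
\item[(a)] Every Lie homomorphism from $\tV_X$ to $S(\V_Y)$ or $U(\V_Y)$
kills $\z_X$.
\item[(b)] Every nonzero Lie homomorphism $\V_X\to S(\V_Y)$ is $\pi^*$
for an \'etale $\pi:Y\to X$. Thus every nontrivial Poisson homomorphism
$S(\V_X)\to S(\V_Y)$ is induced by an \'etale morphism.
\item[(c)] If $X$ has at least two punctures, every nonzero Lie
homomorphism $\V_X\to U(\V_Y)$ is $\pi^*$ for an \'etale $\pi:Y\to X$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $x$ be an element of degree $d$ with leading part $w\in S^d(W)$. By
Lemma~\ref{dense}, for $k\geq\dim W$ the element $\rho_k(x)$ is nonzero
and has symbol $\rho_k(w)$. So (a) follows from Lemma~\ref{growth}.

Let $\phi$ be as in (b) or (c), and take $x=\phi(\xi)\neq0$.
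Theorem~\ref{direction}, applied to $\rho_k\phi$, gives a form $\theta$
with $\p_\theta^2\rho_k(w)=0$. By Lemma~\ref{dense}, $d\leq1$. Thus
$\phi(\V_X)\subset\V_Y\oplus\C$, and perfectness gives
$\phi(\V_X)\subset\V_Y$. Now apply Lemma~\ref{linear}.
\end{proof}

\section{Reduction modulo $p$}

For a linear form $\chi$ on $\z_X$, put
\[
U_\chi(X)=U(\tV_X)/(z-\chi(z)\mid z\in\z_X).
\]
Its associated graded Poisson algebra is $S(\V_X)$, and
$U_0(X)=U(\V_X)$. In this section ``symbol'' refers to the
Poincar\'e--Birkhoff--Witt (PBW) filtration.

The following notions make sense over any field. The \emph{height} of a
nonzero vector field $\zeta$ at a puncture $y$ of $Y$ is
$h_y(\zeta)=1-\ord_y\zeta$. If two heights are different in the base
field, the height of the bracket is their sum. For $f\in S(\V_Y)$ and a
basis $\zeta_i$ of $\V_Y$, regard
$df=\sum_i\frac{\p f}{\p\zeta_i}\otimes\zeta_i$ as a vector field on $Y$
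over the fraction field of $S(\V_Y)$. Put $h_y(f)=h_y(df)$ if
$df\neq0$. We have
\begin{equation}\label{algebroid}
d\{f,g\}=[df,dg]+\{f,dg\}-\{g,df\},
\end{equation}
where the last two brackets act on the coefficients only. Those two
terms have heights at most $h_y(g)$ and $h_y(f)$. Hence
\begin{equation}\label{heights}
\{f,g\}\neq0\quad\text{if $h_y(f)$ and $h_y(g)$ are positive and
different in the base field.}
\end{equation}
If $Y$ has one puncture and positive genus, then all heights are
positive, because the tangent bundle of $\bar Y$ has nonpositive degree.

\begin{lemma}\label{twoheights}
Let $Y$ have one puncture and positive genus. Every finitely generated
noncommutative subalgebra $B\subset U(\V_Y)$ contains two nonscalar
elements whose symbols have different heights.
\end{lemma}

\begin{proof}
Suppose that any two symbols of elements of $B$ are algebraically
dependent. Then symbols of equal degree are proportional, so
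$\operatorname{GKdim}B\leq1$. But a finitely generated complex domain of
Gelfand--Kirillov dimension at most one is commutative, by \cite{SW} and
Tsen's theorem.

So there are algebraically independent symbols $f,g$, and we may assume
that they have the same height $h$. For a suitable $c$ in the fraction
field, $dg-c\,df$ is nonzero of height $h'$ with $0<h'<h$. By
\eqref{algebroid}, the symbol $\{f,g\}$ has height $h+h'$.
\end{proof}

\begin{theorem}\label{modp}
Let $X\not\cong\A^1$, and let $\phi:U_\chi(X)\to U_{\chi'}(Y)$ be a
homomorphism. Suppose that either
\begin{enumerate}
\item[(a)] $\chi=0$, $\chi'=0$, and condition {\rm(ii)} or {\rm(iii)} of
the introduction holds; or
\item[(b)] $X$ and $Y$ have genus zero and $\phi$ is surjective.
\end{enumerate}
Then $\phi(\V_X)\subset\V_Y\oplus\C$.
\end{theorem}

\begin{proof}
Suppose that some $\phi(\xi_0)$ has degree $d\geq2$ and symbol $w$. We
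shall construct a homomorphism contradicting
Theorem~\ref{centerless}(b).

\step{Step 1.} Choice of primes.

Give a vector field $\zeta$ the weight
$\omega(\zeta)=1+\max_y\max(0,h_y(\zeta))$, where $y$ runs over the
punctures. This filters the Lie algebras by Riemann--Roch spaces, and it
filters the enveloping algebras with commutative associated graded
algebras.

Choose a finitely generated ring $\Lambda\subset\C$ containing $1/2$,
over which $\bar X$ and $\bar Y$ have smooth models, the punctures are
disjoint sections, and the cocycles $\chi\gamma$, $\chi'\gamma$ are
defined. After localizing $\Lambda$, the Riemann--Roch spaces commute
with base change, and both Lie algebras have $\Lambda$-bases adapted to
$\omega$. Enlarge $\Lambda$ so that the identities of
Lemma~\ref{ident}(e), for $1$ and for generators of the coordinate
rings, are defined over it. The two Lie algebras are then perfect and
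finitely generated over $\Lambda$.

We may therefore assume that $\phi$ and $\xi_0$ are defined over
$\Lambda$, that $\phi$ is surjective over $\Lambda$ if it is so over
$\C$, and that some coefficient of $w$ is a unit. Under (ii) the image
of $\phi$ is noncommutative, since $\V_X$ is perfect. In that case we
also arrange that two elements as in Lemma~\ref{twoheights} lie in the
image over $\Lambda$, and that their degrees and heights are preserved
by specialization.

By Cassels' theorem \cite{Ca}, a finitely generated domain of
characteristic zero embeds in $\Z_p$ for infinitely many primes $p$. For
such a large $p$, change base to $\Z_p$, and denote reduction modulo $p$
by a subscript $p$.

\step{Step 2.} The centers.

Let $U_p$ be either of the two reduced algebras, and $\V_p$ its Lie
algebra of vector fields. Let $\xi^{[p]}$ be the $p$-th power of the
derivation $\xi\in\V_p$. The commutator with $\xi^p-\xi^{[p]}$ maps
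$\V_p$ to scalars, so it kills brackets and therefore vanishes. Put
$z_\xi=\xi^p-\xi^{[p]}$ for basis elements $\xi$, and extend linearly.
The $z_\xi$ generate a central polynomial algebra $C_p\cong S(\V_p)$,
whose symbols are the homogeneous $p$-th powers. These are exactly the
homogeneous $g$ with $dg=0$. By induction on the degree, a subalgebra
containing $C_p$ equals $C_p$ if all its symbols satisfy $dg=0$.

If $dg\neq0$, choose $\zeta\in\V_p$ with $h_y(\zeta)>0$ and
$h_y(\zeta)\not\equiv h_y(g)\pmod p$. Since $\{g,d\zeta\}=0$, formula
\eqref{algebroid} gives $\{g,\zeta\}\neq0$. So $C_p$ is the center of
$U_p$. In particular, for every $\xi$ the central element
$\xi^p-\xi^{[p]}-z_\xi$ is a scalar, as its degree is less than $p$.

The map $\phi_p$ sends the center into the center. This is clear if it
is surjective. Under (ii), its image contains two elements whose symbols
have incongruent heights. By \eqref{heights}, every symbol of the
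centralizer of the image satisfies $dg=0$. So this centralizer is $C_p$.

\step{Step 3.} The Poisson brackets.

The center carries the Poisson bracket
$\{a,b\}=\frac1p[\tilde a,\tilde b]\bmod p$, where $\tilde a,\tilde b$
are any lifts over $\Z_p$. A homomorphism defined over $\Z_p$ which
sends center into center preserves this bracket. We claim that
\begin{equation}\label{KR}
\{z_\xi,z_\eta\}=-z_{[\xi,\eta]}+\gamma_p(\xi,\eta),\qquad
\gamma_p(\xi,\eta)\in\F_p,
\end{equation}
with $\gamma_p=0$ when the central character is zero.

Suppose first that it is zero. We use $\rho_k$, with values in
crystalline differential operators on the $k$-th power of the curve.
Modulo $p$, the center of that ring is the ring of functions on the
cotangent bundle, via $f\mapsto f^p$ and $\xi\mapsto\xi^p-\xi^{[p]}$
\cite{BMR}. Its bracket is minus the standard one, because
$[\p_t^p,t^p]\equiv-p\pmod{p^2}$ for an \'etale coordinate $t$. The maps
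$\rho_k$ are jointly injective on $S(\V_p)$, since evaluations at
geometric points span the dual of any finite-dimensional space of vector
fields. This proves \eqref{KR} with $\gamma_p=0$.

In general $\{z_\xi,z_\eta\}$ is central of degree less than $2p$, so it
equals $z_\zeta$ plus a scalar, for some $\zeta$. The comultiplication
$U_\chi\to U_0\otimes U_\chi$ sends $z_\xi$ to
$z_\xi\otimes1+1\otimes z_\xi$. Applying it gives $\zeta=-[\xi,\eta]$,
and the claim follows.

In genus zero, fix a finite puncture $a_i$ and put
$e_l=(t-a_i)^{l+1}\p_t$. For $l=1,2$ we have $e_{\pm l}^{[p]}=0$, and
$[e_{-l},e_l]=2l(e_0+\kappa_l)$ in $U_\chi$, with $\kappa_l\in\Z_p$. The
elements $e_{\pm l}$ and $e_0+\kappa_l$ satisfy the same relations as
$e_{\pm l}$ and $e_0$ do in $U_0$. As $\kappa_l^p\equiv\kappa_l$, the
centerless case gives
\[
\{e_{-l}^p,e_l^p\}=-2l\bigl((e_0+\kappa_l)^p-(e_0+\kappa_l)\bigr)
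=-2l(e_0^p-e_0).
\]
Therefore
\begin{equation}\label{trivialclass}
\gamma_p(e_{-2},e_2)=2\gamma_p(e_{-1},e_1).
\end{equation}

\step{Step 4.} Bounds independent of $p$.

Write the identity map of $\V_X$ as $\sum_i\ad\xi_i\ad\eta_i$. Then
\[
\xi^{[p]}=-\sum_i[\xi_i,(\ad\xi)^p\eta_i].
\]
So for fixed $\xi$ the element $\phi_p(z_\xi)$ has weight at most $Cp$,
with $C$ independent of $p$. For a basis element $\zeta$ of $\V_Y$ we
have $\omega(\zeta^{[p]})\leq1+p(\omega(\zeta)-1)$, so the term of
highest weight in $z_\zeta$ is $\zeta^p$. Hence $\phi_p(z_\xi)$, as an
element of $C_p\cong S(\V_{Y,p})$, has weight at most $C$. It thus
involves a fixed finite set of monomials.

The same formula shows that $\phi_p(\xi_0^{[p]})$ has PBW degree at most
$p(d-1)+C'$, with $C'$ independent of $p$. For large $p$, therefore,
$\phi_p(z_{\xi_0})$ has symbol $w^p$. As an element of $S(\V_{Y,p})$ it
has degree $d$.

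\step{Step 5.} Return to characteristic zero.

A nonprincipal ultraproduct of the fields $\F_p$ has characteristic zero
and embeds in $\C$. Along the resulting map $\Lambda\to\C$, our curves
specialize to curves $X'$ and $Y'$ with the same genera and numbers of
punctures. By Step~4 the maps $\phi_p$ have a limit
$S(\V_{X'})\to S(\V_{Y'})$, and the image of $\xi_0$ has degree $d$.
This limit preserves the brackets \eqref{KR}, in which $\gamma_p$ is
replaced by a limiting $2$-cocycle.

Under (a) both cocycles are zero. Under (b) they are coboundaries.
Indeed, by \cite[Section 4]{CGLZ} a class in $H^2(\V_a,\C)$ is
determined by its restrictions to the Witt subalgebras at the points
$a_i$, and these restrictions vanish by \eqref{trivialclass}. After
translating the variables by constants, we obtain a Lie homomorphism
$\V_{X'}\to S(\V_{Y'})$ with a value of degree $d\geq2$. This
contradicts Theorem~\ref{centerless}(b).
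\end{proof}

\section{Isomorphisms, automorphisms and endomorphisms}

We are now ready for the main theorem.

\begin{theorem}\label{main}
Let $X\not\cong\A^1$ and $Y$ be curves, and let $\phi$ be a nontrivial
algebra homomorphism $U(\V_X)\to U(\V_Y)$ or $U(\tV_X)\to U(\tV_Y)$.
Suppose that {\rm(i)} $X$ has at least two punctures, or {\rm(ii)} $Y$
has one puncture and positive genus, or {\rm(iii)} $\phi$ is surjective.
Then $\phi=\pi^*$ for a unique \'etale morphism $\pi:Y\to X$.
\end{theorem}

\begin{proof}
The centerless statement is Theorem~\ref{centerless}(c) under (i). Under
(ii) or (iii) it follows from Theorem~\ref{modp}(a), perfectness and
Lemma~\ref{linear}.

Let $\phi:U(\tV_X)\to U(\tV_Y)$, and let $I$ be the ideal generated by
$\z_Y$. If $\phi(\tV_X)\subset I$, then perfectness gives
$\phi(\tV_X)\subset\bigcap_nI^n=0$, which is excluded. So by
Theorem~\ref{centerless}(a) and the centerless statement,
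$\phi\equiv\pi^*$ modulo $I$ for a unique \'etale $\pi$.

Choose generators $\xi_1,\dots,\xi_s$ of $\tV_X$. Say that a PBW
monomial has type $(j,d)$ if it has $j$ factors from $\z_Y$ and $d$
factors from $\V_Y$. Suppose that monomials with $j+d\geq2$ occur in the
$\phi(\xi_i)$. All of them have $j\geq1$. Let $\lambda$ be the minimum
of $(1-d)/j$ over these monomials, so that $\lambda<1$.

Give a monomial of type $(j,d)$ the weight $\lambda j+d$. This filters
$U(\tV_Y)$, and commutators lower the weight by at least $1$. Since
$\lambda<1$, the cocycle does not contribute to the induced Poisson
bracket. So the associated graded algebra is $S(\z_Y)\otimes S(\V_Y)$,
with the $S(\z_Y)$-linear extension of the bracket of $S(\V_Y)$.

The $\phi(\xi_i)$, and hence all elements of $\phi(\tV_X)$, have weight
at most $1$. Their components of weight $1$ define a Lie homomorphism
\[
\phi_0:\tV_X\to S(\z_Y)\otimes S(\V_Y).
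\]
By the choice of $\lambda$, some monomial with $j\geq1$ occurs in its
image. Evaluate $\phi_0$ at each point of $\z_Y^*$ and apply
Theorem~\ref{centerless}(a),(b). This shows that $\phi_0$ kills $\z_X$
and takes values in $S(\z_Y)\otimes\V_Y$. By Lemma~\ref{linear} it takes
values in $1\otimes\V_Y$, a contradiction.

Thus $\phi(\tV_X)\subset\tV_Y$. On $\tV_X$ the homomorphisms $\phi$ and
$\pi^*$ differ by a map into the center, so they agree by perfectness.
\end{proof}

\begin{corollary}
Let $X\not\cong\A^1$, and let $U_X$ stand throughout for $U(\V_X)$, or
throughout for $U(\tV_X)$.
\begin{enumerate}
\item[(a)] For any curve $Y$, the map $\pi\mapsto\pi^*$ is a bijection
from the isomorphisms $Y\to X$ to the isomorphisms $U_X\to U_Y$. In
particular $\Aut U_X\cong\Aut X$.
\item[(b)] If also $X\not\cong\C^*$, every nontrivial endomorphism of
$U_X$ is an automorphism, and there are finitely many of them.
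\end{enumerate}
\end{corollary}

\begin{proof}
(a) By (iii) an isomorphism has the form $\pi^*$, and then
$\pi^*:\V_X\to\V_Y$ is bijective. Taking ratios of vector fields shows
that $\pi$ is birational, hence an open immersion. It omits no point of
$X$, since otherwise some element of $\V_Y$ would have a pole there.

(b) For $Y=X$ one of (i) and (ii) holds, so the endomorphism is $\pi^*$.
Let $X$ have genus $g$ and $s$ punctures. The Riemann--Hurwitz formula
gives $2g-2+s\geq(2g-2+s)\deg\pi$, and $2g-2+s>0$. So $\pi$ is an open
immersion, and it is bijective by counting punctures. Finally, $\Aut X$
is finite when $2g-2+s>0$.
\end{proof}

For the $n$-point Virasoro algebras the description of isomorphisms
holds at every central charge.

\begin{theorem}
Let $X=\C\setminus\{a_1,\dots,a_n\}$ and
$Y=\C\setminus\{a_1',\dots,a_{n'}'\}$, with $n,n'\geq1$. The
isomorphisms $U_\chi(X)\to U_{\chi'}(Y)$ are exactly the maps $\pi^*$,
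where $\pi$ is a fractional linear transformation with $\pi(Y)=X$ and
$\chi=\chi'\circ\pi^*$ on $\z_X$.
\end{theorem}

\begin{proof}
Such maps are clearly isomorphisms. Conversely, apply
Theorem~\ref{modp}(b) to an isomorphism $\phi$ and to its inverse.
Modulo scalars, $\phi$ induces an isomorphism $\V_X\to\V_Y$. By
Lemma~\ref{linear} it comes from an isomorphism $\pi:Y\to X$. The Lie
homomorphisms $\tV_X\to U_{\chi'}(Y)$ given by $\phi$ and by $\pi^*$
differ by scalars, so they agree by perfectness. Restricting to $\z_X$
gives $\chi=\chi'\circ\pi^*$.
\end{proof}

\begin{example}
For $n\geq2$, the group $\Aut U(\tV_a)$ is the finite group $\Aut\V_a$
studied in \cite{CGLZ}. For instance, $U(\tV_{(0,1)})$ has exactly seven
endomorphisms: the trivial one, and six automorphisms which permute the
punctures $0,1,\infty$.
\end{example}

\begin{example}
Consider nontrivial homomorphisms $U(\tV_{(0,1)})\to U(\tV_{(0,1,x)})$.
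By Riemann--Hurwitz, $\deg\pi\leq2$. A map of degree one is determined
by the punctures sent to $0,1,\infty$, which gives $24$ homomorphisms. A
map of degree two is $t\mapsto t^2$ on $\C\setminus\{0,\pm1\}$, up to
isomorphisms of source and target. Such maps exist only for
$x\in\{-1,2,\frac12\}$. There are then $12$ of them, six for each of the
two possible pairs of ramified punctures. So the total is $36$ for these
three values of $x$, and $24$ otherwise.
\end{example}

\begin{example}
The line has to be excluded. In $U(\V_{\A^1})$ put $e_{-1}=\p_t$ and
$e_0=t\p_t$. The derivation $\ad(e_{-1}^2)$ is locally nilpotent, and
its exponential is an automorphism sending $e_0$ to $e_0+2e_{-1}^2$. The
same construction works in $S(\V_{\A^1})$.
\end{example}

\begin{remark}
The Poisson statement, Theorem~\ref{centerless}(b), needs none of the
conditions (i)--(iii). We do not know whether they can be dropped from
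Theorem~\ref{main}. The one case left is that of a non-surjective
$\phi$, where $X$ has one puncture and positive genus, and $Y$ is $\A^1$
or has several punctures. For quotients with nonzero central character
we have treated only isomorphisms, and only in genus zero.
\end{remark}

\end{document}
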